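\documentclass[reqno]{amsproc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\re}{Re}
\newcommand*{\E}{\mathrm e}
\newcommand*{\cbb}{\mathbb C}
\newcommand*{\hh}{\mathcal H}
\newcommand*{\pcal}{\mathcal P}
\newcommand*{\is}[2]{\langle#1,#2\rangle}
\newcommand*{\bdd}[1]{\boldsymbol B(#1)}
\newcommand*{\ran}[1]{\mathcal R(#1)}
\newcommand*{\nul}[1]{\mathcal N(#1)}

\begin{document}

\title[Composition operators and two isometries]{Composition
operators on Segal-Bargmann spaces: \\ a proof by two isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of J. Stochel and J. B. Stochel on the boundedness and
the norm of composition operators on the Segal-Bargmann space over an
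arbitrary complex Hilbert space is given a short, self-contained
proof. All four equivalent conditions and both norm formulas are
obtained. It is shown that every such bounded operator is a scalar
multiple of $U^*V$, where $U$ and $V$ are explicit isometries and the
scalar is the norm. Neither a reduction to finite dimensions nor a
comparison of positive definite kernels is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The first two questions about a composition operator
$C_\varphi\colon f\mapsto f\circ\varphi$ on a Hilbert space of
analytic functions are whether it is bounded and what its norm is
(see the survey \cite{Nor} and the monograph \cite{CM}). For the
Segal-Bargmann space over $\cbb^d$ (see \cite{Bar}), both were
answered by Carswell, MacCluer and Schuster \cite{CMS}. Their theorem
underlies much later work, for instance \cite{TK} (weighted
composition operators) and \cite{BWY} (semigroups of composition
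operators).

The theorem was extended to the Segal-Bargmann space $\exp(\hh)$ over
an arbitrary complex Hilbert space $\hh$ by Le \cite{Le1,Le2} and,
independently, by J. Stochel and J. B. Stochel \cite{SS}. According
to \cite[Theorem 14.3]{SS}, $C_\varphi$ is bounded exactly when
$\varphi(\xi)=A\xi+b$ for a contraction $A$ and a vector $b$ in the
range of $(I-AA^*)^{1/2}$, and then
\[
\|C_\varphi\|^2=\exp\big(\|(I-AA^*)^{-1/2}b\|^2\big).
\]
The same theorem gives two more criteria and a second norm formula in
terms of finite rank projections. Our aim is to prove all of this as
simply as possible.

In the existing proofs the main work lies in bounding $\|C_\varphi\|$
from above. The proof in \cite{SS} settles the case $\hh=\cbb$ by a
Gaussian integral and the spectral radius formula. It then passes to
$\cbb^d$ by tensor products, and to $\hh$ by a reduction to positive
$A$ and an approximation along a net of projections. Le's proof
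\cite[Section 3]{Le1} is the simplest one known to us. It uses
Nordgren's criterion \cite{Nor} to convert $\|C_\varphi\|\le M$ into
the positive definiteness of the kernel
$M^2\E^{\is{\xi}{\eta}}-\E^{\is{\varphi(\xi)}{\varphi(\eta)}}$. This
is verified by showing that an auxiliary quadratic kernel is positive
definite and applying the Schur product theorem twice. The resulting
criterion concerns $A^*b$ and $I-A^*A$. To reach the theorem of
\cite{SS}, one must still translate it into a condition on $b$ and
$I-AA^*$ and treat the projections.

We replace both of these arguments for the upper bound by a formula.
Let $D=(I-AA^*)^{1/2}$ and $b=Dc$. In $\hh\oplus\hh$ we have
\[
\is{A\xi+b}{\eta}=\is{\xi\oplus c}{A^*\eta\oplus D\eta}.
\]
The map $\xi\mapsto\xi\oplus c$ adds the constant $\|c\|^2$ to inner
products, and the map $\eta\mapsto A^*\eta\oplus D\eta$ preserves
them. After exponentiation the two maps therefore give isometries $U$
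and $V$, and the identity becomes
$C_\varphi=\E^{\|c\|^2/2}\,U^*V$.

Section \ref{prel} contains the only lemma that we need, a known
variational formula for generalized inverses. Section \ref{space}
recalls the definition of $\exp(\hh)$. In Section \ref{nec} we carry
out the customary test on reproducing kernels (cf.\ \cite{CMS},
\cite{Le1} and \cite[Proposition 6.2 and Lemma 11.3]{SS}), arranged
so that all the necessary conditions come from one inequality. The
factorization is proved in Section \ref{suf} (see Proposition
\ref{factor}). We have not found it in the literature, although its
ingredients are classical (see Remark \ref{credit}). The theorem
itself is stated and proved in Section \ref{final} (see Theorem
\ref{main}). There the conditions involving projections follow from
an interchange of two suprema, which takes the place of the order and
limit properties of generalized inverses in
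\cite[Lemmata 2.2 and 2.4]{SS}. The finite dimensional theorem of
\cite{CMS} is obtained as a corollary.

Apart from the definition of $\exp(\hh)$, for which see \cite{Aro},
the proof uses only elementary Hilbert space theory and the Cauchy
estimates in one variable. No result of \cite{CMS,Le1,Le2,SS} is
used.

\section{Preliminaries}\label{prel}

Throughout, $\hh$ is a nonzero complex Hilbert space, not necessarily
separable, and inner products are linear in the first variable. We
write $\bdd{\hh}$ for the algebra of bounded, everywhere defined
operators on $\hh$. For $A\in\bdd{\hh}$, the symbols $\nul{A}$ and
$\ran{A}$ stand for its kernel and range, and $|A^*|=(AA^*)^{1/2}$.
If also $b\in\hh$, then $A+b$ is the map $\xi\mapsto A\xi+b$.

Let $B\in\bdd{\hh}$ be positive. For $b\in\ran{B}$, let $B^{-1}b$ be
the unique vector $u\in\overline{\ran{B}}=\nul{B}^\perp$ with $Bu=b$,
and put $B^{-1/2}=(B^{1/2})^{-1}$. For arbitrary $b\in\hh$ define
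\begin{equation}\label{defQ}
Q(B,b)=\sup_{\eta\in\hh}\big(2\re\is{b}{\eta}-\is{B\eta}{\eta}\big)
\in[0,\infty].
\end{equation}
The next lemma is a form of the range criterion of Mac Nerney and
Shmul'yan. Versions of it appear in both earlier proofs (see
\cite[Proposition 3.1]{Le1} and
\cite[Lemmata 2.1, 2.3 and 11.2]{SS}), and we give the standard
argument.

\begin{lem}\label{var}
Let $B\in\bdd{\hh}$ be positive and let $b\in\hh$. Then
$Q(B,b)<\infty$ if and only if $b\in\ran{B^{1/2}}$, in which case
$Q(B,b)=\|B^{-1/2}b\|^2$. Moreover, if $\ran{B}$ is closed, then
$\ran{B^{1/2}}=\ran{B}$, and $Q(B,b)=\is{B^{-1}b}{b}$ whenever
$b\in\ran{B}$.
\end{lem}

\begin{proof}
Put $D=B^{1/2}$ and $q=Q(B,b)$. If $b\in\ran{D}$ and $c=D^{-1}b$,
then
\[
2\re\is{b}{\eta}-\is{B\eta}{\eta}=\|c\|^2-\|c-D\eta\|^2,
\quad \eta\in\hh.
\]
Since $c\in\overline{\ran{D}}$, this gives $q=\|c\|^2$.

Conversely, let $q<\infty$. Multiplying $\eta$ by a unimodular scalar
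in \eqref{defQ}, we get $2|\is{\eta}{b}|\le q+1$ whenever
$\|D\eta\|\le1$. By homogeneity,
$2|\is{\eta}{b}|\le(q+1)\|D\eta\|$ for all $\eta$. Thus
$D\eta\mapsto\is{\eta}{b}$ is a well-defined bounded linear
functional on $\ran{D}$. The Riesz theorem provides $c\in\hh$ with
$\is{\eta}{b}=\is{D\eta}{c}$ for all $\eta$, that is, $b=Dc$.

If $\ran{B}$ is closed, then
$\ran{B}\subseteq\ran{D}\subseteq\nul{D}^\perp=\nul{B}^\perp=\ran{B}$.
For $b\in\ran{B}$ and $u=B^{-1}b$ we have $D^{-1}b=Du$, and so
$q=\|Du\|^2=\is{u}{b}$.
\end{proof}

\section{The space $\exp(\hh)$ and the operator $C_\varphi$}
\label{space}

The \emph{Segal-Bargmann space} $\exp(\hh)$ is the Hilbert space of
complex functions on $\hh$ with reproducing kernel
$\E^{\is{\xi}{\eta}}$. This means that it contains the functions
$K_\eta=\E^{\is{\cdot}{\eta}}$, $\eta\in\hh$, and that
\begin{equation}\label{rep}
f(\xi)=\is{f}{K_\xi},\quad f\in\exp(\hh),\ \xi\in\hh.
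\end{equation}
Consequently, the vectors $K_\eta$ span a dense subspace of
$\exp(\hh)$, and
\begin{equation}\label{gram}
\is{K_\eta}{K_\xi}=\E^{\is{\xi}{\eta}},\quad \xi,\eta\in\hh.
\end{equation}
We use the same letter $K$ for the kernel functions of
$\exp(\hh\oplus\hh)$.

Let $\varphi\colon\hh\to\hh$ be holomorphic, that is, complex
Fr\'echet differentiable at every point. The \emph{composition
operator} $C_\varphi f=f\circ\varphi$ is defined on those
$f\in\exp(\hh)$ for which $f\circ\varphi\in\exp(\hh)$. Thus the
statement $C_\varphi\in\bdd{\exp(\hh)}$ includes the assertion that
this domain is the whole space.

\section{Boundedness of $C_\varphi$ (necessity)}\label{nec}

The necessary conditions come from two substitutions in inequality
\eqref{test} below.

\begin{pro}\label{necessity}
Let $\varphi\colon\hh\to\hh$ be holomorphic and let
$C_\varphi\in\bdd{\exp(\hh)}$. Then $\varphi=A+b$ for a contraction
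$A\in\bdd{\hh}$ and a vector $b\in\hh$, and
\[
\exp\big(Q(I-AA^*,b)\big)\le\|C_\varphi\|^2.
\]
\end{pro}

\begin{proof}
By \eqref{rep},
$\is{C_\varphi K_\eta}{K_\xi}=\E^{\is{\varphi(\xi)}{\eta}}$. The
modulus of this nonzero number is at most
$\|C_\varphi\|\|K_\eta\|\|K_\xi\|$. With
$\gamma=2\log\|C_\varphi\|$, we obtain from \eqref{gram}
\begin{equation}\label{test}
2\re\is{\varphi(\xi)}{\eta}\le\gamma+\|\xi\|^2+\|\eta\|^2,
\quad \xi,\eta\in\hh.
\end{equation}

First take $\eta=\varphi(\xi)$. This gives
$\|\varphi(\xi)\|^2\le\gamma+\|\xi\|^2$ for all $\xi$. Fix $\xi$. By
the Cauchy estimates, the $n$-th Taylor coefficient of the entire
function $\cbb\ni z\mapsto\varphi(z\xi)\in\hh$ has norm at most
$r^{-n}(\gamma+r^2\|\xi\|^2)^{1/2}$ for every $r>0$. Letting
$r\to\infty$, we see that the coefficients with $n\ge2$ vanish, and
that the coefficient $\varphi'(0)\xi$ of $z$ has norm at most
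$\|\xi\|$. Hence $\varphi=A+b$, where $b=\varphi(0)$ and
$A=\varphi'(0)$ is a contraction.

Now take $\xi=A^*\eta$ in \eqref{test}. The result is
\[
2\re\is{b}{\eta}-\is{(I-AA^*)\eta}{\eta}\le\gamma,\quad\eta\in\hh,
\]
which says that $Q(I-AA^*,b)\le\gamma$.
\end{proof}

\section{Factorization of $C_{A+b}$ (sufficiency)}\label{suf}

We now write the composition operator down as a product of bounded
operators.

\begin{pro}\label{factor}
Let $A\in\bdd{\hh}$ be a contraction and let $c\in\hh$. Put
$D=(I-AA^*)^{1/2}$ and $\varphi=A+Dc$. Then there are linear
isometries $U,V\colon\exp(\hh)\to\exp(\hh\oplus\hh)$ such that
\begin{equation}\label{UV}
UK_\xi=\E^{-\|c\|^2/2}K_{\xi\oplus c},\qquad
VK_\xi=K_{A^*\xi\oplus D\xi},\qquad \xi\in\hh,
\end{equation}
and $C_\varphi=\E^{\|c\|^2/2}\,U^*V$. In particular,
$C_\varphi\in\bdd{\exp(\hh)}$ and
$\|C_\varphi\|^2\le\exp(\|c\|^2)$.
\end{pro}

\begin{proof}
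Since $AA^*+D^2=I$, for all $\xi,\eta\in\hh$ we have
\[
\is{\xi\oplus c}{\eta\oplus c}-\|c\|^2=\is{\xi}{\eta}
=\is{A^*\xi\oplus D\xi}{A^*\eta\oplus D\eta}.
\]
By \eqref{gram}, each assignment in \eqref{UV} preserves the inner
products of the vectors $K_\xi$, and hence the norms of their linear
combinations. Each therefore extends to a well-defined linear
isometry on $\exp(\hh)$. Put $T=\E^{\|c\|^2/2}\,U^*V$. Then
\[
(TK_\eta)(\xi)=\E^{\|c\|^2/2}\is{VK_\eta}{UK_\xi}
=\E^{\is{\xi\oplus c}{A^*\eta\oplus D\eta}}
=\E^{\is{A\xi+Dc}{\eta}}=K_\eta(\varphi(\xi)).
\]
Thus $(Tf)(\xi)=f(\varphi(\xi))$ when $f=K_\eta$. By \eqref{rep},
both sides are continuous linear functionals of $f$, so they agree
for every $f\in\exp(\hh)$. Hence $f\circ\varphi=Tf\in\exp(\hh)$ for
every such $f$, and $C_\varphi=T$.
\end{proof}

\begin{rem}\label{credit}
The isometry $\xi\mapsto A^*\xi\oplus D\xi$ is a column of the
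unitary dilation of $A^*$ due to Halmos \cite{Hal}. Dilating a
contraction in order to bound its second quantization, which
corresponds to the case $c=0$, is a classical device (cf.\
\cite{Nel}). So is defining isometries by their action on exponential
vectors (cf.\ \cite{Par}). The two factors also have counterparts in
\cite{SS}. It is shown there that a coisometric linear symbol induces
an isometry \cite[Corollary 8.4]{SS}, and that
$\E^{-\|b\|^2/2}C_{A+b}$ is a coisometry if $A$ is an isometry and
$A^*b=0$ \cite[Example 14.7]{SS}. Proposition \ref{factor} says that,
once $\hh\oplus\hh$ is allowed as an intermediate space, the general
case is a product of these two special cases.
\end{rem}

\section{Boundedness and the norm of $C_\varphi$ in $\exp(\hh)$}
\label{final}

We can now prove \cite[Theorem 14.3]{SS}. The conditions carry the
same labels as in that paper.

\begin{thm}\label{main}
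Let $\pcal$ be an upward-directed set of finite rank orthogonal
projections on $\hh$ whose ranges together span a dense subspace of
$\hh$. For a holomorphic map $\varphi\colon\hh\to\hh$, the following
are equivalent\textup{:}
\begin{enumerate}
\item[(i)] $C_\varphi\in\bdd{\exp(\hh)}$,
\item[(ii)] $\varphi=A+b$ for a contraction $A\in\bdd{\hh}$ and a
vector $b$ that lies in $\ran{I-|A^*|P|A^*|}$ for all $P\in\pcal$,
and
\[
S(A,b):=\sup_{P\in\pcal}\is{(I-|A^*|P|A^*|)^{-1}b}{b}<\infty,
\]
\item[(ii$'$)] $\varphi=A+b$ for some $A\in\bdd{\hh}$ and $b\in\hh$
such that $\big\||A^*|P|A^*|\big\|\le1$ and
$b\in\ran{I-|A^*|P|A^*|}$ for all $P\in\pcal$, and $S(A,b)<\infty$,
\item[(iii)] $\varphi=A+b$ for a contraction $A\in\bdd{\hh}$ and a
vector $b\in\ran{(I-AA^*)^{1/2}}$.
\end{enumerate}
Moreover, under these conditions,
\begin{equation}\label{norm}
\|C_\varphi\|^2=\exp\big(\|(I-AA^*)^{-1/2}b\|^2\big)=\exp(S(A,b)).
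\end{equation}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(iii) Proposition \ref{necessity} and Lemma \ref{var}
give (iii), together with the inequality
$\exp(\|(I-AA^*)^{-1/2}b\|^2)\le\|C_\varphi\|^2$.

(iii)$\Rightarrow$(i) Proposition \ref{factor} with
$c=(I-AA^*)^{-1/2}b$ gives (i), together with the opposite
inequality. The first equality in \eqref{norm} follows.

(ii)$\Leftrightarrow$(ii$'$) Let $A\in\bdd{\hh}$ and put
$E_P=|A^*|P|A^*|\ge0$. As $\pcal$ is directed,
$\bigcup_{P\in\pcal}\ran{P}$ is a dense subspace of $\hh$. Therefore
$\sup_{P\in\pcal}\|Ph\|=\|h\|$ for every $h\in\hh$. For
$h=|A^*|\eta$ this reads
\begin{equation}\label{supP}
\sup_{P\in\pcal}\is{E_P\eta}{\eta}=\is{AA^*\eta}{\eta},
\quad\eta\in\hh.
\end{equation}
Taking the supremum over unit vectors $\eta$, we get
$\sup_{P\in\pcal}\|E_P\|=\|A\|^2$, which gives the equivalence.

(ii)$\Leftrightarrow$(iii) Let $A$ be a contraction and let
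$b\in\hh$. Each operator $I-E_P$ is positive, and its range is closed
because $E_P$ has finite rank. Interchanging two suprema and using
\eqref{supP}, we obtain
\begin{align*}
\sup_{P\in\pcal}Q(I-E_P,b)
&=\sup_{\eta\in\hh}\,\sup_{P\in\pcal}
\big(2\re\is{b}{\eta}-\|\eta\|^2+\is{E_P\eta}{\eta}\big)\\
&=Q(I-AA^*,b).
\end{align*}
Apply Lemma \ref{var} to both ends of this identity. The left end is
finite exactly when $b\in\ran{I-E_P}$ for all $P\in\pcal$ and
$S(A,b)<\infty$, and then it equals $S(A,b)$. The right end is finite
exactly when $b\in\ran{(I-AA^*)^{1/2}}$, and then it equals
$\|(I-AA^*)^{-1/2}b\|^2$. This proves the equivalence and the second
equality in \eqref{norm}.
\end{proof}

In finite dimensions all ranges are closed, and we recover the
boundedness criterion of \cite{CMS}, with the norm in the form given
in \cite[Theorem 12.4]{SS}.

\begin{cor}
Let $\dim\hh<\infty$ and let $\varphi\colon\hh\to\hh$ be holomorphic.
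Then $C_\varphi\in\bdd{\exp(\hh)}$ if and only if $\varphi=A+b$ for a
contraction $A$ and a vector $b$ such that $\is{A\xi}{b}=0$ whenever
$\|A\xi\|=\|\xi\|$. In this case
$\|C_\varphi\|^2=\exp(\is{(I-AA^*)^{-1}b}{b})$.
\end{cor}

\begin{proof}
For a contraction $A$, the equality $\|A\xi\|=\|\xi\|$ means that
$\xi\in\nul{I-A^*A}$. The operator $A$ maps this kernel onto
$\nul{I-AA^*}$, with inverse $A^*$. The condition on $b$ thus says
that $b\in\nul{I-AA^*}^\perp=\ran{I-AA^*}$. It remains to combine
Theorem \ref{main} with the closed range case of Lemma \ref{var}.
\end{proof}

\end{document}
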